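\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\hd}{\dim_{\mathcal{H}}}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Images and graphs of random complex series]{Images and graphs of random complex series\\ via the Riemann--Lebesgue lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S(x)=\sum_n a_nX_n\phi_n(\lambda_nx)$, where the $X_n$ are Steinhaus variables. We give a short proof of the theorems of Lai, Lau and Zhang on the dimension, area and interior of the image of a Borel set under $S$, and on the dimension of the graph. Their estimates for Bessel functions are replaced by the Riemann--Lebesgue lemma. Since no rate of decay is used, the theorems extend to all bounded, centered, i.i.d.\ coefficients whose characteristic function vanishes at infinity.
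\end{abstract}

\maketitle

\section{Introduction}

\subsection{A short history.}
This paper concerns the planar sets traced by series such as the Weierstrass and Riemann functions
\[
W_{\beta,\lambda}(x)=\sum_{n=1}^\infty\lambda^{-\beta n}e^{2\pi i\lambda^nx},\qquad
R_{a,b}(x)=\sum_{n=1}^\infty n^{-b}e^{2\pi in^ax},
\]
after each term has been turned through an independent random angle. The real and imaginary parts of these series are classical examples in the theory of differentiability; see Hardy \cite{Hardy}. Their images can be large: Salem and Zygmund \cite{SZ} found that a lacunary series may cover an open subset of the plane.

\subsection{Hausdorff dimension.}
For $0<\beta<1$, Hunt \cite{Hunt} showed that with random phases the graph of $\operatorname{Re}W_{\beta,\lambda}$ has dimension $2-\beta$ almost surely. Shen \cite{Shen} obtained this value without randomness for integer $\lambda$; for real $\lambda$, see the preprint of Liu \cite{Liu} and the work of Iuzhakov cited there. Images under Gaussian Fourier series are treated by Kahane \cite[Chapter 14]{Kahane}.

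For complex series with random phases, lacunary or not, Lai, Lau and Zhang \cite{LLZ} estimated the dimensions of the image and the graph over any Borel set. Their lower bounds rest on the inequality $|J_0(t)|\le(1+t^2)^{-1/4}$ for the Bessel function $J_0$. Luo and Zhang \cite{LZ} also use the power decay of $J_0$, for a related model with independent coordinates. We show that no quantitative information of this kind is needed for the theorems of \cite{LLZ}, and that the proof is shorter without it.

\subsection{Main results.}
We work in the setting of \cite{LLZ}. The functions $\phi_n\colon\R\to\CC$ are uniformly bounded, and there are $L\ge1$ and $\delta>0$ such that
\begin{equation}\label{eq:lip}
L^{-1}|u-v|\le|\phi_n(u)-\phi_n(v)|\le L|u-v|\qquad(n\ge1,\ |u-v|\le\delta).
\end{equation}
The complex numbers $a_n$ satisfy $\sum|a_n|<\infty$. The frequencies $\lambda_n$ increase from $\lambda_1=1$, and $q=\sup_n\lambda_{n+1}/\lambda_n\in(1,\infty)$. We group the indices into blocks $\Lambda_k=\{n:q^k\le\lambda_n<q^{k+1}\}$ and set
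\[
s_k^2=\sum_{n\in\Lambda_k}|a_n|^2,\qquad
\sigma=\liminf_{k\to\infty}\frac{-\log_q s_k}{k},\qquad
\tau=\limsup_{k\to\infty}\frac{-\log_q s_k}{k}.
\]
We always assume $\tau<\infty$. Then $\lambda_n\to\infty$, so the blocks are finite.

Identify $\CC$ with $\R^2$ and write $\langle z,w\rangle=\operatorname{Re}(z\overline w)$. Let $X_1,X_2,\dots$ be i.i.d.\ complex random variables with
\begin{equation}\label{eq:X}
|X_1|\le1,\qquad \E X_1=0,\qquad
\chi(z):=\E e^{-2\pi i\langle z,X_1\rangle}\to0\quad\text{as }|z|\to\infty.
\end{equation}
The \textbf{Steinhaus sequence}, for which $X_1$ is uniform on the unit circle, satisfies \eqref{eq:X}. Indeed, in that case
\[
\chi(z)=\int_{-1}^1e^{-2\pi i|z|t}\frac{dt}{\pi\sqrt{1-t^2}},
\]
which tends to $0$ by the Riemann--Lebesgue lemma. The series
\[
S(x)=\sum_{n=1}^\infty a_nX_n\phi_n(\lambda_nx)
\]
converges uniformly, so $S$ is bounded and continuous. Its graph over a set $A$ is denoted by $G_S(A)\subset\R^3$. For the Steinhaus sequence, the next two statements are Theorems 1.1 and 1.2 of \cite{LLZ}; the first is the main theorem of that paper.

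\begin{theorem}\label{thm:image}
Let $A\subset\R$ be a Borel set.
\begin{enumerate}[(i)]
\item If $0<\sigma\le\tau<\infty$, then with probability one
\[
\min\Bigl\{2,\frac{\hd A}{\tau}\Bigr\}\le\hd S(A)\le\min\Bigl\{2,\frac{\hd A}{\min\{\sigma,1\}}\Bigr\}.
\]
\item If $0\le\tau<\frac12\hd A$, then $S(A)$ has positive area with probability one.
\item If $0\le\tau<\frac14\hd A$, then $S(A)$ contains a disc with probability one.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:graph}
Let $A\subset\R$ be a Borel set. If $0<\sigma\le\tau\le1$, then with probability one
\[
\min\Bigl\{\frac{\hd A}{\tau},\,\hd A+2-2\tau\Bigr\}\le\hd G_S(A)\le
\min\Bigl\{\frac{\hd A}{\sigma},\,\hd A+2-2\sigma\Bigr\}.
\]
If $\tau=0<\hd A$, then $\hd G_S(A)=\hd A+2$ with probability one.
\end{theorem}

As in \cite{Kahane,LLZ}, the upper bounds come from H\"older continuity, and the lower bounds come from pushing a Frostman measure forward. The difficulty is to control the characteristic function of $S(x)-S(y)$. The arguments in \cite{Hunt,LLZ,LZ} keep a \emph{fixed} number of terms or blocks with frequencies just below $1/|x-y|$, so each of them needs a quantitative estimate. We use two observations instead.
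\begin{enumerate}[(1)]
\item One can keep a \emph{logarithmic} number of blocks. If each contributes a factor $o(1)$, their product is smaller than every power of $|x-y|$.
\item Such a bound is of no use for distant points $x,y$. But the Cauchy--Schwarz inequality removes those pairs, at the cost of an arbitrarily small power of the frequency.
\end{enumerate}
Together they give a pointwise bound on the mean square of the Fourier transform of the image measure, from which the three lower bounds in Theorem \ref{thm:image} are read off. Besides the Bessel estimates, this removes the decomposition of $A\times A$ into infinitely many distance ranges and the radial integrals that \cite{LLZ} estimates on each range. For graphs, the increments no longer need to have a density.

The remaining ingredients are classical. The chaining in Section \ref{sec:upper} is Kolmogorov's, and the inequality used in Lemma \ref{lem:block} is Cram\'er's \cite{Cramer}; we write out both. Obtaining power decay from logarithmically many small factors is familiar from the work of Erd\H{o}s on Bernoulli convolutions \cite{Erdos}.

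Sections \ref{sec:upper} and \ref{sec:lower} contain the proof of Theorem \ref{thm:image}, and Section \ref{sec:graph} that of Theorem \ref{thm:graph}. No result of \cite{LLZ} is used.

\medskip

Constants implied by $\lesssim$ are not random. They may depend on the series and on the exponents and measures that have been fixed. We write
\[
\Delta_n=\Delta_n(x,y)=a_n\bigl(\phi_n(\lambda_nx)-\phi_n(\lambda_ny)\bigr),
\qquad\text{so that}\qquad S(x)-S(y)=\sum_n\Delta_nX_n.
\]

\section{H\"older continuity and upper bound}\label{sec:upper}

Hoeffding's inequality \cite[Theorem 2]{Hoeffding}, applied to real and imaginary parts, says that for every nonzero summable complex sequence $(c_n)$ and every $t>0$,
\begin{equation}\label{eq:hoeffding}
\PP\Bigl(\Bigl|\sum_nc_nX_n\Bigr|>t\Bigr)\le4\exp\Bigl(-\frac{t^2}{4\sum_n|c_n|^2}\Bigr).
\end{equation}

\begin{proposition}\label{prop:holder}
If $0<\gamma<\min\{\sigma,1\}$, then almost surely $S$ is $\gamma$-H\"older on every bounded interval.
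\end{proposition}

\begin{proof}
Fix $\kappa$ with $\gamma<\kappa<\min\{\sigma,1\}$. By \eqref{eq:lip} and uniform boundedness, $|\phi_n(u)-\phi_n(v)|\lesssim|u-v|^\kappa$ for all $n,u,v$. Hence
\[
\sum_n|\Delta_n|^2\lesssim|x-y|^{2\kappa}\sum_kq^{2k\kappa}s_k^2\lesssim|x-y|^{2\kappa}.
\]
It is enough to treat an interval $I=[l,l+1]$ with $l\in\mathbb Z$. By \eqref{eq:hoeffding}, the probability that the increment of $S$ across some dyadic subinterval of $I$ of length $2^{-m}$ exceeds $2^{-m\gamma}$ in modulus is at most $2^{m+2}\exp(-c\,4^{m(\kappa-\gamma)})$, for some $c>0$. This is summable in $m$. So almost surely there is $C<\infty$ such that, for all $m$, these increments are at most $C2^{-m\gamma}$.

Given $x,y\in I$ with $2^{-m-1}<|x-y|\le2^{-m}$, telescope along the points $2^{-j}\lfloor2^jx\rfloor$ and $2^{-j}\lfloor2^jy\rfloor$, $j\ge m$. Since $S$ is continuous, we get
\[
|S(x)-S(y)|\le2C\sum_{j\ge m}2^{-j\gamma}\lesssim C|x-y|^\gamma.\qedhere
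\]
\end{proof}

\section{Lower bound of Hausdorff dimension}\label{sec:lower}

\subsection{Fourier criteria}
We use the following textbook facts. If $A\subset\R$ is Borel and $0<\alpha<\hd A$, then Frostman's lemma \cite[Theorem 2.7]{Mattila} provides a probability measure $\nu$, with compact support contained in $A$, such that
\begin{equation}\label{eq:frostman}
\nu([x-r,x+r])\lesssim r^\alpha\qquad(x\in\R,\ r>0).
\end{equation}
Next, let $\mu$ be a compactly supported probability measure on $\R^2$, and let $\widehat\mu(\xi)=\int e^{-2\pi i\langle\xi,u\rangle}d\mu(u)$. By \cite[Theorems 2.8, 3.10, 3.3 and 3.4]{Mattila}:
\begin{enumerate}[(a)]
\item if $0<t<2$ and $\int|\widehat\mu(\xi)|^2|\xi|^{t-2}d\xi<\infty$, then $\hd\supp\mu\ge t$;
\item if $\widehat\mu\in L^2$, then $\mu$ has a density, so $\supp\mu$ has positive area;
\item if $\widehat\mu\in L^1$, then $\mu$ has a continuous density, so $\supp\mu$ contains a disc.
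\end{enumerate}

\subsection{Products of characteristic functions}
The first lemma handles one block. When the block has a single term, as for the Weierstrass function, it only restates \eqref{eq:X}.

\begin{lemma}\label{lem:block}
For each $\eta\in(0,1)$ there is $T<\infty$ such that $\prod_n|\chi(z_n)|\le\eta$ for every finite family $(z_n)$ in $\CC$ with $\sum_n|z_n|^2\ge T$.
\end{lemma}

\begin{proof}
Choose $r>0$ such that $|\chi(z)|\le\eta$ for $|z|\ge r$. We may assume that all $|z_n|<r$, since otherwise one factor suffices. For $0<|z|<r$, let $m=\lceil r/|z|\rceil\le2r/|z|$. From $1-|\chi(z)|^2=2\E\sin^2(\pi\langle z,X_1-X_2\rangle)$ and $|\sin mt|\le m|\sin t|$ we obtain
\[
1-\eta^2\le1-|\chi(mz)|^2\le m^2\bigl(1-|\chi(z)|^2\bigr).
\]
Thus $|\chi(z)|^2\le1-c|z|^2\le e^{-c|z|^2}$ for $|z|<r$, where $c=(1-\eta^2)/(4r^2)$. It remains to choose $T$ with $e^{-cT}\le\eta^2$.
\end{proof}

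The second lemma multiplies the blocks together. Put
\[
\psi_{x,y}(\xi)=\E e^{-2\pi i\langle\xi,S(x)-S(y)\rangle}.
\]

\begin{lemma}\label{lem:key}
Let $\rho>\tau$ and $M>0$. There is $h_0\in(0,1)$ such that
\[
|\psi_{x,y}(\xi)|\le|x-y|^M\qquad\text{whenever}\quad 0<|x-y|\le h_0\quad\text{and}\quad|\xi|\ge|x-y|^{-\rho}.
\]
\end{lemma}

\begin{proof}
Fix $\epsilon\in(0,1)$ with $\tau+2\epsilon<\rho$. Write $h=|x-y|$, and let $K$ be the set of integers $k$ with $h^{\epsilon}\le q^kh\le\delta/q$. For small $h$ we have $\#K\ge\frac\epsilon2\log_q(1/h)$. Moreover, every $k\in K$ is then large, so $s_k\ge q^{-k(\tau+\epsilon)}\gtrsim h^{\tau+\epsilon}$.

If $k\in K$ and $n\in\Lambda_k$, then $h^\epsilon\le\lambda_nh\le\delta$, and \eqref{eq:lip} gives $|\Delta_n|\ge L^{-1}h^\epsilon|a_n|$. Therefore
\[
\sum_{n\in\Lambda_k}|\xi\overline{\Delta_n}|^2\ge L^{-2}h^{2\epsilon-2\rho}s_k^2\gtrsim h^{2(\tau+2\epsilon-\rho)}\qquad(k\in K).
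\]
The right side tends to infinity as $h\to0$. So for small $h$, Lemma \ref{lem:block} applies to each of these blocks with $\eta=q^{-2M/\epsilon}$. By independence,
\[
|\psi_{x,y}(\xi)|\le\prod_{k\in K}\prod_{n\in\Lambda_k}|\chi(\xi\overline{\Delta_n})|\le\eta^{\#K}\le h^M.\qedhere
\]
\end{proof}

\subsection{Fourier decay of the image measure}
Below, a positive number divided by $\tau=0$ is read as $\infty$.

\begin{proposition}\label{prop:decay}
Let $\nu$ be a compactly supported probability measure satisfying \eqref{eq:frostman}, and let $\mu=S_*\nu$. If $0<s<\alpha/\tau$, then
\begin{equation}\label{eq:decay}
\E|\widehat\mu(\xi)|^2\lesssim(1+|\xi|)^{-s}\qquad(\xi\in\R^2).
\end{equation}
\end{proposition}

\begin{proof}
Choose $\rho>\tau$ such that $\epsilon:=\alpha/\rho-s>0$. As $|\widehat\mu|\le1$, we may assume that $R=|\xi|$ is large. Cover $\supp\nu$ by $N\lesssim R^\epsilon$ disjoint intervals $I_j$ of length $R^{-\epsilon}$. By the Cauchy--Schwarz inequality,
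\[
\E|\widehat\mu(\xi)|^2\le N\sum_{j=1}^N\E\Bigl|\int_{I_j}e^{-2\pi i\langle\xi,S(x)\rangle}d\nu(x)\Bigr|^2
\le N\iint_{|x-y|\le R^{-\epsilon}}|\psi_{x,y}(\xi)|\,d\nu(x)\,d\nu(y).
\]
The pairs with $|x-y|<R^{-1/\rho}$ have measure $\lesssim R^{-\alpha/\rho}$, by \eqref{eq:frostman}. On the other pairs the integrand is at most $R^{-\alpha/\rho}$, by Lemma \ref{lem:key} with $M=\alpha/(\rho\epsilon)$. Hence $\E|\widehat\mu(\xi)|^2\lesssim R^{\epsilon-\alpha/\rho}=R^{-s}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:image}]
A locally $\gamma$-H\"older map multiplies Hausdorff dimension by at most $1/\gamma$. The upper bound in (i) therefore follows from Proposition \ref{prop:holder}, on letting $\gamma\uparrow\min\{\sigma,1\}$ along a sequence.

For the other assertions we may assume $\hd A>0$. Given $0<s<\hd A/\tau$, choose $\alpha$ with $s\tau<\alpha<\hd A$, and a measure $\nu$ on $A$ as in \eqref{eq:frostman}. Then $\mu=S_*\nu$ satisfies \eqref{eq:decay}, and $\supp\mu= S(\supp\nu)\subset S(A)$. Now integrate in $\xi$.

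(i) If $0<t<\min\{2,s\}$, then $\E\int|\widehat\mu(\xi)|^2|\xi|^{t-2}d\xi<\infty$. By (a), $\hd S(A)\ge t$ almost surely. Taking all admissible rational $s$ and $t$ gives the lower bound.

(ii) Here we can take $s>2$. Then $\E\int|\widehat\mu|^2<\infty$, and (b) applies almost surely.

(iii) Here we can take $s>4$. Then $\E\int|\widehat\mu|\lesssim\int(1+|\xi|)^{-s/2}d\xi<\infty$, and (c) applies almost surely.
\end{proof}

\begin{remark}
The decay condition in \eqref{eq:X} holds, for instance, whenever $X_1$ has a density in the plane, however rough. It cannot simply be dropped. Let $X_n$ be random signs, $a_n=n^{-2}$ and $\lambda_n=5^{n-1}$, so that $\tau=0$. Let every $\phi_n$ be the $1$-periodic arclength parametrization of the boundary of $[0,\frac14]^2$ with $\phi_n(t)=t$ on $[0,\frac14]$. The set $A=\{\sum_{j\ge1}d_j5^{-j}:d_j\in\{0,1\}\}$ has positive dimension, yet $S(A)\subset\R$.
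\end{remark}

\section{Graphs}\label{sec:graph}

On a graph, distant parameters give distant points, so Lemma \ref{lem:key} can be applied directly.

\begin{proof}[Proof of Theorem \ref{thm:graph}]
Put $d=\hd A$.

\textbf{Upper bound.} Suppose $\sigma>0$ and let $0<\gamma<\sigma$. By Proposition \ref{prop:holder}, the map $x\mapsto(x,S(x))$ is almost surely locally $\gamma$-H\"older, so $\hd G_S(A)\le d/\gamma$. Also, within a bounded range of $x$, the graph over an interval of length $r\le1$ is covered by $O(r^{2\gamma-2})$ cubes of side $r$. Hence $\hd G_S(A)\le d+2-2\gamma$. Now let $\gamma\uparrow\sigma$ along a sequence. If $\tau=0$, the same covering works with $\gamma=0$ because $S$ is bounded, and gives $\hd G_S(A)\le d+2$.

\textbf{Lower bound.} If $d\le2\tau$, then $\hd G_S(A)\ge\hd S(A)\ge d/\tau$ almost surely, by projection and Theorem \ref{thm:image}. Otherwise choose
\[
2\tau<2\rho<\alpha<d,\qquad 2<t<\alpha+2-2\rho,
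\]
and a measure $\nu$ on $A$ as in \eqref{eq:frostman}. Take $h_0$ from Lemma \ref{lem:key} with $M=2$, and write $h=|x-y|$ and $Z=S(x)-S(y)$. For $0<h\le h_0$ and $r\ge h$, splitting the integral below at $|\xi|=h^{-\rho}$ gives
\[
\PP(|Z|\le r)\lesssim\E e^{-\pi|Z|^2/r^2}=r^2\int_{\R^2}e^{-\pi r^2|\xi|^2}\psi_{x,y}(\xi)\,d\xi
\lesssim r^2h^{-2\rho}+h^2\lesssim r^2h^{-2\rho}.
\]
Consequently
\[
\E\bigl[\max\{h,|Z|\}^{-t}\bigr]=t\int_h^\infty\PP(|Z|\le r)\,r^{-t-1}dr\lesssim h^{-(t+2\rho-2)}.
\]
For $h>h_0$ the left side is at most $h_0^{-t}$. Since $t+2\rho-2<\alpha$, it is integrable with respect to $\nu\times\nu$, by \eqref{eq:frostman}. So the image of $\nu$ on the graph almost surely has finite $t$-energy, and $\hd G_S(A)\ge t$ by the energy criterion \cite[Theorem 2.8]{Mattila}. Finally, choose the parameters along sequences so that $t\to d+2-2\tau$.
\end{proof}

\end{document}
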